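\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}{Definition}[section]
\newcommand{\M}{\mathbb{M}}
\newcommand{\Sub}{\mathcal{S}_k}
\newcommand{\Inc}{\mathcal{I}_k}

\title{Multi-unit Bilateral Trade: A Short Proof of the Characterisation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller who owns $k$ identical units faces a single buyer. Gerstgrasser, Goldberg, de Keijzer, Lazos and Skopalik showed that the deterministic mechanisms for this market that are dominant strategy incentive compatible (DSIC), ex-post individually rational (IR) and strongly budget balanced (SBB) are those that propose predetermined bundles at one fixed unit price. Several bundles are possible for increasing submodular valuations, but only one for general increasing valuations.

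We give a short, self-contained proof of this theorem, for both classes and including tie-breaking. Its main step comes before anything is known about unit prices: a report that permits some trade also permits every smaller trade in the range of the mechanism. The common unit price, the restriction to one bundle and the allocation rule then take a few lines each.
\end{abstract}

\section{Introduction}

In an auction, only the bidders hold private information. In a \emph{two-sided market} the owners of the goods have private valuations too, and a mechanism has to elicit both sides at once. Three requirements are standard.
\begin{itemize}
\item \emph{Incentive Compatibility (DSIC)}: no agent ever profits from a false report.
\item \emph{Individual Rationality (IR)}: no truthful agent ends up worse off than at the start.
\item \emph{Strong Budget Balance (SBB)}: the sellers receive exactly what the buyers pay.
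\end{itemize}
The smallest two-sided market is \emph{bilateral trade} \cite{MS}, with one buyer, one seller and one item. There the three requirements leave a deterministic mechanism no choice but to post a price. Gerstgrasser et al.\ \cite{GGKLS} determined what happens when the seller has several units. A mechanism may then sell them in bundles, but it cannot offer a quantity discount or charge a quantity premium. The subject of the present paper is the proof of that characterisation. We do not revisit the welfare approximations that are also obtained in \cite{GGKLS}.

\paragraph{Our Contribution.}
We reprove the characterisation in full (Theorem 3.1 of \cite{GGKLS}, and its formal version, Theorems A.1 and A.2 of the arXiv paper), without relying on any outside result.

The original proof starts with prices. It shows by an iterated construction that each quantity has a single payment, then that payments are monotone, and then that they are linear, with separate families of valuations for discounts and for premiums. Four further lemmas describe the menus of the two agents, and another construction handles general increasing valuations.

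We start with the menus. One short argument orders the outcomes by quantity and payment simultaneously. A second, which uses only rankings and treats the two agents alike, shows that every menu is an initial segment of this order. Discounts, premiums and (for general valuations) a second bundle are then all excluded for the same reason: each would force some agent to permit a trade on which that agent loses.

\paragraph{Related Literature.}
The single-item characterisation goes back to Hagerty and Rogerson \cite{HR}; see also \cite{CKLT}, and \cite{Yoon} for markets with more traders. Barber\`a and Jackson \cite{BJ} show that strategy-proof exchange of divisible goods amounts to trading in prespecified proportions. Their agents have classical preferences that need not be quasi-linear, so their theorem does not directly cover our setting. Segal-Halevi and Hassidim \cite{SH} bound the gain from trade of truthful multi-unit mechanisms when the unit price is imposed from outside.

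The closest later work we know is by Hagen and Hernando-Veciana \cite{HH}. They characterise deterministic DSIC, IR and budget balanced bargaining over several goods by posted prices, with a proof based on non-bossiness. We have been able to consult only their abstract, so our detailed comparison is with \cite{GGKLS}, the only proof of the present statement that we know.

Our tools are familiar ones. Menus are the option sets of Barber\`a and Peleg \cite{BP}. They are also used in \cite{GGKLS}, as are valuations that switch between steep and flat at a chosen quantity. That an outcome survives when an agent's report shifts in its favour is the monotonicity property of \cite{MuS}. Arguing along pairs of alternatives that can be ranked first and second in either order is a technique from voting theory, due to Aswal, Chatterji and Sen \cite{ASC} and developed in \cite{CSS}. Apart from ties, the resulting allocation rule is the minimum of two peaks, one of Moulin's rules \cite{Moulin}. What we add is the observation that submodular valuations supply such pairs for \emph{every} increasing list of payments, so that linearity can be deduced from the menus.

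\section{Preliminaries}\label{sec:prelims}

The seller initially owns $k\geq 1$ units, and we write $[a]=\{1,\dots,a\}$. The valuations of the buyer and the seller are functions $v,w:\{0,\dots,k\}\to\mathbb{R}_{\geq 0}$ of the number of units held, with $v(0)=w(0)=0$. Both belong to one of the following classes.
\begin{itemize}
\item $\Inc$, the strictly increasing valuations.\footnote{Read literally, the definition in \cite{GGKLS} also lets the first unit have value $0$. Appendix~\ref{sec:zero} covers this boundary case.}
\item $\Sub$, the members of $\Inc$ that are submodular, i.e., have non-increasing increments.
\end{itemize}

We describe the seller by the \emph{cost} $c(q)=w(k)-w(k-q)$ of giving up $q$ units, which determines $w$. We call $v$ and $c$ the \emph{types} of the two agents, and we call $v(x)-v(x-1)$ and $c(x)-c(x-1)$ their \emph{marginals} for unit $x$. A type in $\Inc$ is thus any list of $k$ positive marginals. It lies in $\Sub$ if the list is non-increasing (for the buyer) or non-decreasing (for the seller). In particular, both classes contain the \emph{linear} types $x\mapsto rx$ with $r>0$.

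As in \cite{GGKLS}, mechanisms are deterministic and direct. Under SBB an \emph{outcome} is a pair $(q,t)$, meaning that $q$ units go to the buyer and a payment $t\in\mathbb{R}$ goes to the seller. A mechanism $\M$ maps each profile $(v,c)$ to an outcome. The \emph{gains} of the buyer and the seller from $(q,t)$ are
\[
v(q)-t \qquad\text{and}\qquad t-c(q).
\]
The mechanism is DSIC if truthful reporting maximises each agent's gain, whatever the other reports. It is IR if truthful reports always give both agents a non-negative gain.

\section{Characterisation}\label{sec:char}

\begin{theorem}[Gerstgrasser et al.\ \cite{GGKLS}]\label{thm:main}
Every DSIC, IR and SBB mechanism for $\Sub$ or $\Inc$ has the following form. A unit price $p$ and a sequence of bundle sizes are fixed in advance. The bundles are proposed in turn at $p$ per unit, a bundle is traded if both agents accept it, and the first refusal ends the process. For $\Sub$ the sequence may have any length. For $\Inc$ it has at most one bundle.
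\end{theorem}

The idea of the proof is as follows. List the outcomes that the mechanism can produce as $o_0,o_1,\dots,o_m$, from no trade upwards. We show that an agent who permits $o_j$ must also permit $o_{j-1}$. An agent who would profit from any trade at all must therefore permit $o_1$, and by IR cannot lose on it. If some outcome had a lower unit price than $o_1$, a linear buyer with slope between the two prices would contradict this. If one had a higher unit price, a linear seller would.

The next section states the theorem formally, with its tie-breaking rules and its converse, and gives the complete proof.

\section{Proof of the Characterisation}\label{sec:proof}

The following is Definition A.1 of \cite{GGKLS} in our notation. The letters $\theta$ and $\eta$ stand for types of opposite agents, in either order.

\begin{definition}\label{def:fixed}
Let $p\geq 0$ and $S\subseteq[k]$. Write $u_v(q)=v(q)-pq$ and $u_c(q)=pq-c(q)$ for $q\in S\cup\{0\}$. A \emph{tie-breaking rule} $\tau$ assigns to each type $\theta$ of each agent a non-empty set $\tau(\theta)$ of maximisers of $u_\theta$. It also selects an element $\tau_\cap(v,c)$ of $\tau(v)\cap\tau(c)$ whenever this set is non-empty. The \emph{multi-unit fixed price mechanism} $\M_{p,S,\tau}$ trades
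\[
q=\begin{cases}
\tau_\cap(v,c) & \text{if } \tau(v)\cap\tau(c)\neq\varnothing,\\
\min\{\max\tau(v),\max\tau(c)\} & \text{otherwise}
\end{cases}
\]
units for the payment $pq$.
\end{definition}

If the class is $\Sub$, or if $|S|\leq 1$, then every $u_\theta$ is concave on $S\cup\{0\}$. Hence:
\begin{itemize}
\item[(C)] $u_\theta$ increases strictly up to its smallest maximiser, and is constant from there to its largest maximiser.
\end{itemize}
We begin with sufficiency, where the argument is essentially that of \cite{GGKLS}.

\begin{theorem}\label{thm:suf}
Every $\M_{p,S,\tau}$ is DSIC, IR and SBB for $\Sub$, and also for $\Inc$ if $|S|\leq 1$.
\end{theorem}
\begin{proof}
SBB holds by definition. Suppose that an agent of type $\theta$ faces the report $\eta$. No report of this agent yields a quantity above $\max\tau(\eta)$. The truthful report yields either a maximiser of $u_\theta$, or the quantity $\max\tau(\eta)$ with $\max\tau(\eta)<\max\tau(\theta)$. In both cases, by (C), no quantity of $S\cup\{0\}$ up to $\max\tau(\eta)$ is better. This gives DSIC, and comparison with quantity $0$ gives IR.
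\end{proof}

We turn to necessity.

\begin{theorem}\label{thm:nec}
If $\M$ is DSIC, IR and SBB for $\Sub$ or for $\Inc$, then $\M=\M_{p,S,\tau}$ for some $p$, $S$ and $\tau$. For $\Inc$ one can take $|S|\leq 1$.\footnote{The statement in \cite{GGKLS} has $|S|=1$. This is equivalent, since the mechanism that never trades can also be written with $p=0$, $S=\{k\}$, $\tau(v)=\{k\}$ and $\tau(c)=\{0\}$.}
\end{theorem}

Fix such a mechanism $\M$, and let $R$ be its range. A type \emph{offers} an outcome if it produces that outcome together with some type of the other agent. The outcomes it offers form its \emph{menu}. An outcome in $R$ is the \emph{favourite} of a type if that type strictly prefers it to all others in $R$. We will use DSIC and IR in the following forms.
\begin{itemize}
\item[(M1)] Each agent obtains a best outcome from the other agent's menu.
\item[(M2)] A type has non-negative gain from every outcome it offers.
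\item[(M3)] If a profile has outcome $o$, and one of its types is replaced by a type with favourite $o$, then the outcome is still $o$. In particular, a type with a favourite offers it.
\end{itemize}
Here (M1) is DSIC, (M2) is IR, and (M3) follows from (M1) because the other agent's menu has not changed.

The first lemma shows that the range is an increasing price list.

\begin{lemma}\label{lem:list}
$R=\{o_0,\dots,o_m\}$, where $o_j=(q_j,t_j)$, $\;0=q_0<\dots<q_m$ and $0=t_0<\dots<t_m$.
\end{lemma}
\begin{proof}
Suppose that a profile has outcome $(q,t)$ and one agent's type is changed. Call the new type \emph{keener} on a unit if its marginal is strictly higher (for the buyer) or strictly lower (for the seller), and \emph{less keen} in the opposite case. The old type weakly prefers $(q,t)$ to everything in the other agent's menu. A type that is keener on units $1,\dots,q$ therefore strictly prefers $(q,t)$ to all outcomes in that menu with fewer units, so the quantity cannot fall. Likewise, if the new type is less keen on units $q+1,\dots,k$, the quantity cannot rise. If the quantity stays the same, so does the payment, or else one of the two types would imitate the other.

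Now let $\M(v,c)=(q,t)$, and let $L$ exceed all marginals of $v$. We claim that the linear buyer $v_L(x)=Lx$ offers $(q,t)$. Choose $\varepsilon>0$ below all marginals of $c$, and $K>Lk$ above all of them. Let $c^*$ have marginal $\varepsilon$ on the first $q$ units and $K$ on the rest. By the previous paragraph, $\M(v,c^*)=(q,t)$, and replacing $v$ by $v_L$ cannot lower the quantity. It cannot raise the quantity either, by IR, since $c^*(x)\geq K>v_L(x)$ for $x>q$. So $\M(v_L,c^*)=(q,t)$, as claimed.

Any two outcomes $(q,t),(q',t')\in R$ are thus offered by one buyer $v_L$. Applying (M1) to a seller $c'$ who obtains $(q',t')$ against $v_L$ gives
\begin{equation}\label{eq:list}
t'-t\geq c'(q')-c'(q).
\end{equation}
Hence $q<q'$ implies $t<t'$, and by symmetry $q=q'$ implies $t=t'$. Finally, IR forces the outcome $(0,0)$ at any profile with $c(1)>v(k)$.
\end{proof}

If $m=0$ then Theorem~\ref{thm:nec} holds with $S=\varnothing$, so assume $m\geq 1$. The next lemma says that either agent can put any two neighbouring outcomes on top, in either order.

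\begin{lemma}\label{lem:types}
For each $j\in[m]$, each agent has types $U_j$ and $D_j$ in $\Sub$ that strictly prefer both $o_{j-1}$ and $o_j$ to all other outcomes in $R$, and such that
\begin{itemize}
\item $U_j$ has favourite $o_j$, and its gain increases strictly along $o_0,\dots,o_j$;
\item $D_j$ has favourite $o_{j-1}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $s_i=(t_i-t_{i-1})/(q_i-q_{i-1})>0$ be the unit price of the step from $o_{i-1}$ to $o_i$. Choose $\ell$ and $H$ with $0<\ell<s_i<H$ for all $i\in[m]$. For $s\in(\ell,H)$, the following marginals define types in $\Sub$:
\[
\begin{array}{c|ccc}
\text{unit } x & x\leq q_{j-1} & q_{j-1}<x\leq q_j & x>q_j\\ \hline
\text{buyer} & H & s & \ell\\
\text{seller} & \ell & s & H
\end{array}
\]
For $s=s_j$, either type strictly gains from each step $i<j$, is indifferent to step $j$, and strictly loses from each step $i>j$. Moving $s$ slightly preserves the strict comparisons and breaks the tie between $o_{j-1}$ and $o_j$. One direction gives $U_j$ and the other gives $D_j$.
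\end{proof}

We can now prove the main step.

\begin{lemma}\label{lem:menus}
A type of either agent that offers $o_j$ also offers $o_0,\dots,o_{j-1}$.
\end{lemma}
\begin{proof}
We first show, by induction on $i$, that $U_j$ offers $o_i$ for all $i\leq j$. It offers $o_0$, because an opponent of type $D_1$ has negative gain from every other outcome. Suppose that it offers $o_{i-1}$, where $i\leq j$, and let the opponent have type $U_i$. By (M1) for the opponent, the outcome is $o_{i-1}$ or $o_i$. The opponent offers $o_i$ by (M3), and $U_j$ strictly prefers $o_i$ to $o_{i-1}$. So the outcome is $o_i$, which completes the induction.

Now let $\theta$ be any type that offers $o_j$, where $j\geq 1$, and let the opponent have type $D_j$. By (M1), the outcome is $o_{j-1}$ or $o_j$. If it were $o_j$, then by (M3) it would remain $o_j$ when $\theta$ is replaced by $U_j$. This contradicts (M1), since $U_j$ offers $o_{j-1}$, the favourite of $D_j$. So $\theta$ offers $o_{j-1}$, and repeating the argument gives the lemma.
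\end{proof}

Both restrictions on the price list follow at once.

\begin{lemma}\label{lem:price}
With $p=t_1/q_1$ we have $t_j=pq_j$ for all $j$. If the class is $\Inc$, then $m=1$.
\end{lemma}
\begin{proof}
Let $\theta$ have positive gain from some $o_j$. Against an opponent who offers $o_j$, it obtains a positive gain, so it offers an outcome other than $o_0$. By Lemma~\ref{lem:menus} it offers $o_1$. Thus, by (M2),
\begin{center}
\emph{no type gains from some $o_j$ and loses from $o_1$.}
\end{center}
If $t_j/q_j<p$ for some $j\geq 1$, a linear buyer with slope strictly between these two numbers is such a type. If $t_j/q_j>p$, a linear seller with slope strictly between them is one. If the class is $\Inc$ and $m\geq 2$, so is any buyer with $v(q_1)<t_1$ and $v(q_2)>t_2$.
\end{proof}

It remains to read off the tie-breaking rule.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
Take $p$ from Lemma~\ref{lem:price} and $S=\{q_1,\dots,q_m\}$, and identify outcomes with their quantities. That lemma gives the required payments, and gives $|S|=1$ for $\Inc$, so (C) holds for both classes.

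Let $\tau(\theta)$ be the set of maximisers of $u_\theta$ that $\theta$ offers. It is non-empty, because $\theta$ obtains a maximiser against any opponent who offers one. Let $h(\theta)$ be the largest quantity that $\theta$ offers. An opponent against whom $\theta$ obtains $h(\theta)$ offers all of $\tau(\theta)$, by Lemma~\ref{lem:menus}. By (M1), $h(\theta)$ is then a maximiser too, so $h(\theta)=\max\tau(\theta)$.

If $\tau(v)$ and $\tau(c)$ intersect, each agent is offered a maximiser. The traded quantity is then a maximiser for both, and is offered by both, so it lies in $\tau(v)\cap\tau(c)$. We define $\tau_\cap(v,c)$ to be this quantity.

Otherwise, name the two types $\theta$ and $\eta$ so that $h(\theta)\leq h(\eta)$. By Lemma~\ref{lem:menus}, $\eta$ offers $h(\theta)$. Since $h(\theta)\notin\tau(\eta)$, it is not a maximiser of $u_\eta$. By (C), $u_\eta$ increases strictly up to $h(\theta)$, so $h(\theta)$ is the unique best choice for $\eta$ from the menu of $\theta$. The traded quantity is therefore $h(\theta)=\min\{\max\tau(v),\max\tau(c)\}$, and $\M=\M_{p,S,\tau}$.
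\end{proof}

Theorem~\ref{thm:main} is the sequential reading of this result. Propose $q_j-q_{j-1}$ units in round $j$, and suppose that $\M_{p,S,\tau}$ trades $q_i$ units. Since $q_i\leq\max\tau(\theta)$ for both agents, (C) shows that neither loses from any of the first $i$ rounds. Since $q_i$ is a maximiser for at least one agent, that agent does not gain from round $i+1$, if there is one. So the sequential process stops at $q_i$, with indifferences resolved by $\tau$.

\appendix

\section{Valuations with a Zero Marginal}\label{sec:zero}

The definition in \cite{GGKLS} asks for strict increase only on $[k]$, and so can be read as admitting $v(1)=0$ or $w(1)=0$. In the latter case the seller's marginal for unit $k$ is zero. We check that the theorems hold under this reading too.

Only Lemma~\ref{lem:list} used that an arbitrary type has positive marginals. In its proof, $\varepsilon$ need only lie below the first $q$ marginals of $c$, which is possible if $q<k$. If $q=k$ the quantity cannot rise, and we take $c^*=c$. So each outcome is still offered by $v_L$ for all large $L$, and \eqref{eq:list} still holds. The lemma, and with it the rest of the proof, can therefore fail only if $R$ contains both $(k-1,t)$ and $(k,t)$ for some $t$.

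Suppose that this happens with $k\geq 2$. The class is then $\Inc$, since a submodular valuation that increases on $[k]$ has no zero marginal, and \eqref{eq:list} gives $0<t_1\leq t_j$ for all $j\geq 1$. A buyer with $v(k-1)<t_1$ and $v(k)>t$ offers $(k,t)$ by (M3), and no other trade by (M2). A seller with positive marginals and $c(k)<t$ therefore obtains $(k,t)$ against $v$, and hence also against the keener buyer $v_L$ for large $L$. But $v_L$ offers $(k-1,t)$, which this seller strictly prefers, a contradiction.

If $k=1$, the exceptional range is $\{(0,0),(1,0)\}$. Take $p=0$ and $S=\{1\}$. Let $\tau(v)$ be the set of all maximisers of $u_v$, and let $\tau(c)$ be the set of quantities offered by $c$, which are maximisers of $u_c$ by (M2). If the two sets intersect, the traded quantity lies in both by (M1). Otherwise $\tau(v)=\{1\}$ and $\tau(c)=\{0\}$, and nothing is traded. So again $\M=\M_{p,S,\tau}$.

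The theorem does not extend to all non-decreasing valuations when $k\geq 2$. The mechanism that transfers, free of charge, the largest quantity $q$ with $c(q)=0$ is DSIC, IR and SBB on that class, and it has every quantity in its range.

\end{document}
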